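\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}

\begin{document}
\title{Explosion and maximal displacement\\
for branching Brownian motions\\ with unbounded branching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a binary branching Brownian motion in $\R^d$ whose branching rate is a measure,
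subject only to a weak non-concentration condition which is void for $d=1$.
We prove that explosion is possible if and only if
$\int^\infty(1+|\lambda_r|)^{-1/2}\dd r<\infty$, where $\lambda_r$ is the bottom of the spectrum
of the Schr\"odinger operator given by the rate inside the ball of radius $r$.
When the spectrum is unbounded and there is no explosion, a first passage problem built from
local principal eigenvalues determines the front and the population behind it,
up to a factor two in time. This factor is optimal in general.
It disappears for sparse rates, and in particular for stationary random rates with a finite
range of dependence. For the latter we find a necessary and sufficient condition
for a shape theorem. For example, among Poissonian catalysts the maximal displacement
is asymptotic to an explicit multiple of $t\sqrt{\log t/\log\log t}$.
\end{abstract}

\section{Introduction}

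The subject of this paper is the speed of a branching Brownian motion in $\R^d$
whose branching rate is a general measure $\mu$.
Let $L_t$ be the maximal norm of the particles at time $t$, and let $\lambda$ be the bottom of the
spectrum of $-\Delta/2-\mu$. When $\mu$ is small at infinity and $\lambda<0$,
Shiozawa \cite{S18,S19} proved that $L_t/t\to\sqrt{-\lambda/2}$ on the event of regular growth,
and found the growth rate of the population behind the front.
We develop the corresponding theory for $\lambda=-\infty$,
with no assumption of monotonicity, symmetry or continuity on $\mu$.
We first give a necessary and sufficient condition for explosion (Theorem \ref{thm:explosion}).
We next describe the position of the front and the number of particles in every unit ball
by a first passage problem (Theorem \ref{thm:main} and Corollary \ref{cor:main}).
The description is always correct up to a factor two in time, and it is asymptotically
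exact when the high peaks of $\mu$ are sparse.
We finally apply it to unbounded stationary random rates, with light or heavy tails,
and decide when a shape theorem holds (Theorem \ref{thm:random}).

For localized branching, the speed $\sqrt{-\lambda/2}$ goes back to Erickson \cite{E84};
Bocharov and Harris \cite{BH14} treated a point catalyst.
Much more is now known in this case. The limit law of the maximal displacement was found by
Lalley and Sellke \cite{LS88} and by Nishimori and Shiozawa \cite{NS22},
and the local statistics near the front by Hebbar and Koralov \cite{HK26}.
These results depend on an isolated principal eigenvalue.
For bounded stationary random rates the front is again linear; see G\"artner and Freidlin \cite{GF79},
and for branching random walks Comets and Popov \cite{CP07} and \v{C}ern\'y and Drewitz \cite{CD20}.

For unbounded rates, the results that we know concern particular families.
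It\^o and McKean \cite{IM65} showed that the rate $|x|^b$ on the line leads to explosion
exactly when $b>2$, and Savits \cite{Sa69} studied the explosion problem for branching Markov processes.
For $0<b\le 2$, Harris and Harris \cite{HH09} found the growth of the rightmost particle;
the population for $b<2$ is described in \cite{BBHHR15}.
We are not aware of an explicit explosion criterion for irregular rates.
For Poisson and Gaussian potentials, the growth of the {\it expected} population is known
from work on the parabolic Anderson model \cite{CM95,GKM00}.
The work closest to ours is that of Ortgiese and Roberts \cite{OR16,OR18}.
They approximated the branching random walk with i.i.d.\ Pareto rates by a system of growing
``lilypads'', and showed that the expected population does not predict its front.
Our first passage problem is modelled on theirs, with the speed of a lilypad given by
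the formula $\sqrt{-\lambda/2}$ for a local eigenvalue.
What is new here is that such a description holds almost surely for general deterministic measures,
and so does not depend on a scaling property or on the form of a tail.

The main difficulty is the upper bound. The expectation of the Feynman-Kac functional,
on which \cite{S18,S19} rely, can be dominated by paths that no particle follows.
It can even be infinite without explosion, as it is for the rate $|x|^2$ (see \cite{HH09}).
We instead let each particle carry an exponential weight whose parameter is
the largest local eigenvalue met by its ancestors.
As long as the particle is not ahead of the predicted front, raising this parameter lowers the weight.
A weighted $L^2$ estimate can then be applied between successive records,
with a loss which is summable over infinitely many scales.
We treat binary branching without deaths, and we do not determine the exact constant
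for rates which are not sparse.

Section \ref{sect:prelim} collects the facts we use on Feynman-Kac semigroups and on the particle system.
The results are stated in Section \ref{sect:result}, together with examples.
Section \ref{sect:growth} contains two estimates at a single energy level.
They are combined over all levels in Section \ref{sect:proof}, and random rates are treated in
Section \ref{sect:random}. Some elementary arguments are postponed to the Appendix.

We write $B(x,r)$ for the open ball with center $x$ and radius $r$.
The values of the positive constants $c$, $C$ and $q$ may change from line to line.
The notation $f\sim g$ means that $f/g\to1$.

\section{Preliminaries}\label{sect:prelim}
\subsection{Kato class measures and local eigenvalues}

Let $(B_t,P_x)$ be the Brownian motion on $\R^d$, with transition density $p_t(x,y)$.
Fix $\sigma\ge0$ with $\sigma>d-2$; for $d=1$ we take $\sigma=0$.
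For a positive Radon measure $\nu$, put
$$\|\nu\|=\sup_{x\in\R^d}\int|x-y|^{-\sigma}\,\nu({\rm d}y),$$
$$\lambda(\nu)=\inf\Big\{\frac12\int|\nabla u|^2\dd x-\int u^2\dd\nu\ \Big|\
u\in C_0^\infty(\R^d),\ \|u\|_2=1\Big\}\in[-\infty,0].$$
Suppose that $\|\nu\|<\infty$. Since $p_t(x,y)\le Ct^{(\sigma-d)/2}|x-y|^{-\sigma}$,
the measure $\nu$ is in the Kato class, and its additive functional $A^\nu$ satisfies
\begin{equation}\label{eq:kato}
\sup_xE_x[A_t^\nu]\le C\|\nu\|t^\gamma,\qquad \gamma=(\sigma-d+2)/2>0.
\end{equation}
The semigroup $p_t^\nu f(x)=E_x[e^{A_t^\nu}f(B_t)]$ is symmetric on $L^2(\R^d)$.
It is associated with the closed form $\frac12\int|\nabla u|^2\dd x-\int u^2\dd\nu$ on $H^1(\R^d)$,
where quasi-continuous versions are used \cite{ABM91}.
If $\nu$ has compact support and $\lambda(\nu)<0$, then $\lambda(\nu)$ is an eigenvalue
with a positive eigenfunction $h$, which we normalize by $\|h\|_2=1$
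(see \cite{T08} and \cite[Section 2.1]{S19}).

Let $\mu$ be a positive Radon measure such that $\|\one_D\mu\|<\infty$ for each bounded Borel set $D$.
For such $D$, and for $z\in\Z^d$ and $r\ge0$, define
$$\Lambda(D)=-\lambda(\one_D\mu),\qquad Q_z=z+[-1,1)^d,$$
$$\Lambda_z=1\vee\Lambda(Q_z),\qquad \Lambda^*(r)=\max_{z\in\Z^d,\,|z|\le r}\Lambda_z .$$
A test function which is constant on $Q_z$ shows that every $\nu$ satisfies
\begin{equation}\label{eq:mass}
\nu(Q_z)\le C(1-\lambda(\nu)).
\end{equation}

We use the IMS localization formula \cite[Section 3.1]{CFKS87}.
Let $\chi_z$, $z\in\Z^d$, be translates of one smooth function, with $\chi_z$ supported in $Q_z$
and $\sum_z\chi_z^2=1$. Then
$\sum_z|\nabla(\chi_zu)|^2=|\nabla u|^2+u^2\sum_z|\nabla\chi_z|^2$.
Hence there is $C_0=C_0(d)$ such that for bounded $D$ and $u\in H^1(\R^d)$,
\begin{equation}\label{eq:ims}
\int_Du^2\dd\mu-\frac12\int|\nabla u|^2\dd x\le\int(U_D+C_0)u^2\dd x ,
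\end{equation}
where $U_D(x)=\max\{\Lambda_z\mid x\in Q_z,\ Q_z\cap D\ne\emptyset\}$ and $\max\emptyset=0$.
In particular,
\begin{equation}\label{eq:ball}
\Lambda^*(r-2\sqrt d)\le1\vee\Lambda(B(0,r))\le\Lambda^*(r+\sqrt d)+C_0\qquad(r\ge2\sqrt d).
\end{equation}
Thus $\lambda(\mu)=-\infty$ if and only if $\sup_z\Lambda_z=\infty$.

\subsection{Branching Brownian motions}

Under $\bP_x$, one Brownian particle starts at $x$. It splits into two when $A^\mu$ exceeds
an independent exponential variable of mean one, and its children repeat this independently.
We construct the process on the binary tree of all individuals, so that it is defined for all times.
We say that it {\it explodes} if infinitely many splittings occur in a bounded time interval.
Let $Z_t(G)\le\infty$ be the number of particles in $G$ at time $t$, let $Z_t=Z_t(\R^d)$,
and let $L_t$ be the supremum of their norms.

If $\nu=g\mu$ with $0\le g\le1$, then the process with rate $\nu$ is a subsystem of the process with
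rate $\mu$: at a splitting at $y$, discard the second child with probability $1-g(y)$.
For $g=0$ we get a single Brownian path, which we call a {\it line of descent}.

Let $\tau$ be a bounded stopping time of the Brownian motion,
and let $F\ge0$ be a functional of the path stopped at $\tau$.
Let ${\mathcal L}(\tau)$ be the set of individuals which are alive when $\tau$ occurs along
their own ancestral path. Then
\begin{equation}\label{eq:many}
\bE_x\Big[\sum_{v\in{\mathcal L}(\tau)}F(v)\Big]=E_x\big[e^{A_\tau^\mu}F\big].
\end{equation}
Indeed, generation $j$ has $2^j$ individuals, and given a path,
the number of splittings on it before $\tau$ is Poisson with mean $A^\mu_\tau$.

For a compactly supported rate $\nu$ with $\|\nu\|<\infty$ there is no explosion, and
by \cite[Lemma 3.3]{S08},
\begin{equation}\label{eq:second}
\bE_x[Z_t^2]=p_t^\nu1(x)+2E_x\Big[\int_0^te^{A_s^\nu}\big(p_{t-s}^\nu1(B_s)\big)^2\dd A_s^\nu\Big].
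\end{equation}
If also $\lambda(\nu)<0$, then there is a random variable $M_\infty\ge0$ with $\bP_x(M_\infty>0)>0$
such that almost surely, for every ball $G$,
\begin{equation}\label{eq:slln}
\lim_{t\to\infty}e^{\lambda(\nu)t}Z_t(G)=M_\infty\int_Gh\dd x
\end{equation}
(\cite[Theorem 3.7]{CS07} and \cite[Lemma 3.4]{S08}; see also \cite[Section 2.2]{S19}).

For $d\ge3$ the initial particle may escape without branching.
We therefore work on the event of {\it local survival},
$$\cS=\{Z_n(B(0,1))\ge1\text{ for infinitely many integers }n\}.$$
The next lemma is proved in Appendix \ref{app:survival}.

\begin{lem}\label{lem:survival}
Let $D$ be bounded with $\Lambda(D)>0$. Then, up to a $\bP_x$-null set,
$$\cS=\Big\{\liminf_{t\to\infty}e^{-\Lambda(D)t}Z_t(G)>0\text{ for every ball }G\Big\},$$
and $\cS$ is unchanged if $B(0,1)$ is replaced by another ball.
The function $x\mapsto\bP_x(\cS)$ is locally bounded away from zero. It equals one if $d\le2$.
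\end{lem}

\section{Results}\label{sect:result}

The starting point $x\in\R^d$ is arbitrary. Our standing hypothesis on the rate is the following.

\begin{assum}\label{assum}\rm
There exist $C>0$ and $p\ge0$ such that
$$\|\one_{Q_z}\mu\|\le C(1+|z|)^p(1+\mu(Q_z))\qquad(z\in\Z^d).$$
\end{assum}

For $d=1$ this holds for every Radon measure. For $d\ge2$ it puts no bound on the masses $\mu(Q_z)$.
It only prevents them from concentrating on sets which are superpolynomially small in $|z|$.
It holds for $\mu=V\dd x$ if $\sup_{Q_z}V\le C(1+|z|)^p(1+\int_{Q_z}V\dd x)$, and so for every
$V\geq0$ of polynomial growth. It also admits surface measures.

\subsection{Explosion}

\begin{thm}\label{thm:explosion}
Under Assumption {\rm\ref{assum}}, the process explodes with positive probability if and only if
\begin{equation}\label{eq:test}
\int_0^\infty\frac{{\rm d}r}{\sqrt{1+\Lambda(B(0,r))}}<\infty .
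\end{equation}
In this case it explodes $\bP_x$-a.s.\ on $\cS$, and hence $\bP_x$-a.s.\ if $d\le2$.
\end{thm}

By \eqref{eq:ball}, only the strongest peak in each ball matters.
The number of peaks and their arrangement play no role.

\begin{rem}\rm
(i) For $d\ge2$, Assumption \ref{assum} cannot simply be dropped.
Appendix \ref{app:counter} gives a locally bounded rate which satisfies \eqref{eq:test}
and does not cause explosion.

(ii) Let $\mu=V\dd x$ with $V$ locally H\"older continuous.
It is classical that explosion corresponds to the existence of a nonzero solution $0\le u\le1$ of
$\partial_tu=\Delta u/2+Vu(1-u)$ with $u(0,\cdot)=0$ (see \cite{IM65,Sa69}).
So \eqref{eq:test} is also a criterion for non-uniqueness in this Fisher-KPP problem.
\end{rem}

\subsection{Population growth and maximal displacement}

A {\it chain} to $y\in\R^d$ is a sequence $\pi=(z_0,\dots,z_m,z_{m+1})$
with $z_0=0$, $z_1,\dots,z_m\in\Z^d$ and $z_{m+1}=y$. Its passage time and its strength are
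$$T(\pi)=\sum_{j=0}^m\frac{|z_{j+1}-z_j|}{\sqrt{\Lambda_{z_j}/2}},\qquad
\Lambda(\pi)=\max_{0\le j\le m}\Lambda_{z_j}.$$
With $\pi$ ranging over the chains to $y$, define
$$T(y)=\inf_\pi T(\pi),\qquad \Phi(t,y)=\sup_\pi\Lambda(\pi)\big(t-T(\pi)\big).$$
Thus each cube $Q_z$, once it is reached, emits a spherical front with the speed
$\sqrt{\Lambda_z/2}$ of \cite{S18,S19}, and $T(y)$ is the time when the first front arrives at $y$.
We also put
$$I(R)=\int_0^R\frac{{\rm d}r}{\sqrt{\Lambda^*(r)/2}}.$$
By \eqref{eq:ball}, condition \eqref{eq:test} is equivalent to $I(\infty)<\infty$.

\begin{defn}\rm
We call $\mu$ {\it sparse} if
$$\lim_{\theta\to\infty}\ \sup_\Gamma\frac{\#\{z\in\Gamma\mid\Lambda_z>\theta\}}{\#\Gamma}=0,$$
where $\Gamma$ ranges over the finite connected subsets of $\Z^d$ which contain $0$.
We put $\kappa=1$ if $\mu$ is sparse, and $\kappa=2$ otherwise.
\end{defn}

\begin{thm}\label{thm:main}
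Suppose that Assumption {\rm\ref{assum}} holds, $\lambda(\mu)=-\infty$ and $I(\infty)=\infty$.
Let $\ve\in(0,1)$. Then $\bP_x$-a.s.\ on $\cS$, for all sufficiently large $t$ and all $y\in\R^d$,
\begin{equation}\label{eq:main}
\big\lfloor e^{\Phi((1-\ve)t,\,y)}\big\rfloor\le Z_t(B(y,1))\le e^{\Phi((\kappa+\ve)t,\,y)}.
\end{equation}
The upper bound also holds a.s.\ outside $\cS$.
\end{thm}

Since $\Phi(t,y)\ge0$ if and only if $T(y)\le t$, the inequalities \eqref{eq:main} tell us
which balls are occupied. Let $H(y)=\inf\{t\ge0\mid Z_t(B(y,1))\ge1\}$.

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem {\rm\ref{thm:main}}, the following hold $\bP_x$-a.s.\ on $\cS$.
\begin{enumerate}
\item[{\rm(i)}] In all cases,
$$\frac12\le\liminf_{|y|\to\infty}\frac{H(y)}{T(y)}\le\limsup_{|y|\to\infty}\frac{H(y)}{T(y)}\le1,$$
$$\frac16\le\liminf_{t\to\infty}\frac{I(L_t)}t\le\limsup_{t\to\infty}\frac{I(L_t)}t\le2 .$$
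\item[{\rm(ii)}] If $\mu$ is sparse, then $H(y)\sim T(y)$ as $|y|\to\infty$.
\item[{\rm(iii)}] Suppose that $\mu$ is sparse and that $\ell:=\Lambda^*$ is slowly varying.
Let $r(t)=I^{-1}(t)$. Then for every $\delta\in(0,1)$, as $t\to\infty$,
\begin{equation}\label{eq:shape}
\frac{L_t}{r(t)}\to1,\qquad
\sup_{|y|\le\delta r(t)}\Big|\frac{\log Z_t(B(y,1))}{t\,\ell(r(t))}-\Big(1-\frac{|y|}{r(t)}\Big)\Big|\to0 .
\end{equation}
\end{enumerate}
\end{cor}

In (iii) we have $r(t)\sim t\sqrt{\ell(r(t))/2}$. So \eqref{eq:shape} is the counterpart of
\cite[Theorem 3.2 and Corollary 3.3]{S19}, with $-\lambda$ replaced by
the largest local eigenvalue within reach.

\begin{rem}\label{rem:sharp}\rm
(i) The value $\kappa=2$ is optimal for general rates. For $d=1$ and $\mu=|x|^b\dd x$ with $0<b<2$,
the result of \cite{HH09} says that $I(L_t)/t\to2$.

(ii) If $\lambda(\mu)>-\infty$, then $\limsup_{t\to\infty}L_t/t\le\sqrt{-2\lambda(\mu)}$ a.s.;
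see Subsection \ref{subsect:complete}. Hence, under Assumption \ref{assum},
superlinear spreading occurs exactly when $\lambda(\mu)=-\infty$.
\end{rem}

\subsection{Stationary random branching rates}

Let $\mu$ now be random, with law $\PP$ and expectation $\EE$.
Statements on the particle system refer to the joint law of $\mu$ and the particles.

\begin{assum}\label{assum:random}\rm
\begin{enumerate}
\item[(a)] $\PP$ is invariant under the translations of $\Z^d$, and $\PP(\Lambda_0>u)>0$ for all $u$.
\item[(b)] There is $R_0$ such that the restrictions of $\mu$ to any two sets
at distance greater than $R_0$ are independent.
\item[(c)] If $d\ge2$, then $\EE[\|\one_{Q_0}\mu\|^\eta]<\infty$ for some $\eta>0$.
\end{enumerate}
\end{assum}

Define the deterministic functions
$$\ell(r)=\inf\{u\ge1\mid\PP(\Lambda_0>u)\le r^{-d}\},\qquad
J(R)=\int_0^R\frac{{\rm d}r}{\sqrt{\ell(r)/2}}.$$

\begin{thm}\label{thm:random}
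Suppose that Assumption {\rm\ref{assum:random}} holds.
\begin{enumerate}
\item[{\rm(i)}] Almost surely, $\mu$ satisfies Assumption {\rm\ref{assum}}, $\mu$ is sparse,
$\lambda(\mu)=-\infty$ and $\bP_x(\cS)=1$.
Hence either the process explodes, or \eqref{eq:main} holds with $\kappa=1$.
For $d=1$, this remains true if {\rm(b)} is replaced by ergodicity.
\item[{\rm(ii)}] If $J(\infty)<\infty$, then the process explodes a.s.
If $J(\infty)=\infty$, then a.s.\ it does not explode, and $J(L_t)/t$ is tight in $(0,\infty)$
as $t\to\infty$.
\item[{\rm(iii)}] Let $J(\infty)=\infty$. There exist a deterministic function $b(R)>0$
and a deterministic norm $N$ such that
$$H(Ry)/b(R)\to N(y)\quad\text{in probability as $R\to\infty$, for every }y\ne0,$$
if and only if $\ell$ is slowly varying. In this case we can take $b=J$ and $N(y)=|y|$,
and \eqref{eq:shape} holds in probability with $r(t)=J^{-1}(t)$.
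\item[{\rm(iv)}] If $-\log\PP(\Lambda_0>u)$ is regularly varying in $u$ with a positive index, then
\eqref{eq:shape} holds a.s., and
$$L_t\sim t\sqrt{\ell(t)/2}\quad\text{a.s.}$$
\end{enumerate}
\end{thm}

No isotropy is assumed, but the limit shape in (iii) is always a Euclidean ball.

\subsection{Examples}

\begin{exam}\rm
Let $d=1$ and $\mu=\sum_{k\ge1}\beta_k\delta_{x_k}$, where $x_1>0$, $x_{k+1}-x_k\ge2$ and
$0<\beta_k\uparrow\infty$. Since $\lambda(\beta\delta_0)=-\beta^2/2$, explosion occurs if and only if
$\sum_k(x_{k+1}-x_k)/\beta_k<\infty$.
If the series diverges and $x_k/k\to\infty$, then $\mu$ is sparse and
$$H(x_n)\sim2\sum_{k<n}\frac{x_{k+1}-x_k}{\beta_k}\quad\text{a.s.}$$
\end{exam}

\begin{exam}\label{exam:poisson}\rm
Let $\{x_i\}$ be a homogeneous Poisson point process on $\R^d$.
Let $W\ge0$ be continuous with compact support and $w=\max W>0$.
For $\mu=\sum_iW(x-x_i)\dd x$ we obtain
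$$L_t\sim t\sqrt{\frac{dw\log t}{2\log\log t}}\quad\text{a.s.}$$
For $d=1$ and the point catalysts $\mu=\beta\sum_i\delta_{x_i}$ we obtain
$$L_t\sim\frac{\beta\,t\log t}{4\log\log t}\quad\text{a.s.}$$
Both follow from Theorem \ref{thm:random} (iv) and the tail estimates in Appendix \ref{app:tails}.
The intensity of the point process does not appear.
\end{exam}

\begin{exam}\rm
Let $\mu=V\dd x$, where $V$ takes i.i.d.\ nonnegative values $V_z$ on the cubes $z+[0,1)^d$.
Then $\Lambda_0$ is within a constant of the maximum of $2^d$ of these values.
If $\PP(V_0>u)=\exp(-u^b)$ with $b>0$, then
$$L_t\sim\frac t{\sqrt2}(d\log t)^{1/(2b)}\quad\text{a.s.}$$
If $\PP(V_0>u)=u^{-b}$ for $u\ge1$, then the process explodes exactly when $b<d/2$.
For $b=d/2$ the ratio $(\log L_t)/t$ is tight in $(0,\infty)$,
and for $b>d/2$ so is $L_t/t^{2b/(2b-d)}$.
\end{exam}

\section{Growth of Feynman-Kac functionals}\label{sect:growth}

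We need bounds whose dependence on the measure and on the energy is explicit.
The first lemma combines the perturbation method of Davies \cite{D87} with
the passage from $L^2$ to $L^\infty$ used by Simon \cite{Si80}.

\begin{lem}\label{lem:weight}
There exist $C$ and $q$, depending only on $d$ and $\sigma$, with the following property.
Let $\nu$ have compact support and $\|\nu\|<\infty$. Let $\alpha\ge0$,
and let $\varphi$ be Lipschitz continuous with constant at most $\sqrt{2\alpha}$. Assume that
for all $u\in H^1(\R^d)$,
\begin{equation}\label{eq:form}
\int u^2\dd\nu+\frac12\int|\nabla\varphi|^2u^2\dd x-\frac12\int|\nabla u|^2\dd x\le\alpha\int u^2\dd x .
\end{equation}
Then for all $x\in\R^d$, $t\ge0$ and stopping times $\tau\le t$,
\begin{equation}\label{eq:weight}
E_x\big[\exp\big(A_\tau^\nu-\alpha\tau+\varphi(B_\tau)-\varphi(x)\big)\big]
\le C\big((1+\|\nu\|)(1+\alpha)(1+t)\big)^q .
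\end{equation}
Moreover, if $\lambda(\nu)<0$, then $\|h\|_\infty\le C(1+\|\nu\|)^q$.
\end{lem}

\begin{proof}
The truncations of $\varphi$ satisfy the same hypotheses,
so by Fatou's lemma we may assume that $\varphi$ is bounded. Put
$$F_s=\exp\big(A_s^\nu+\varphi(B_s)-\varphi(B_0)\big),\qquad
\tilde p_sf(x)=E_x[F_sf(B_s)]=e^{-\varphi(x)}p_s^\nu(e^\varphi f)(x).$$
For $f\in L^2(\R^d)$ and $s>0$, the function $u_s=\tilde p_sf$ lies in $H^1(\R^d)$, and
$$\frac12\frac{\rm d}{{\rm d}s}\|u_s\|_2^2
=-\frac12\int\nabla(e^\varphi u_s)\cdot\nabla(e^{-\varphi}u_s)\dd x+\int u_s^2\dd\nu .$$
The scalar product equals $|\nabla u_s|^2-|\nabla\varphi|^2u_s^2$.
So \eqref{eq:form} gives $\|\tilde p_sf\|_2\le e^{\alpha s}\|f\|_2$.

Let $t_0=c(1+\alpha+\|\nu\|^{1/\gamma})^{-1}$ with $c\le 1$ small.
By \eqref{eq:kato} and the Khasminskii lemma \cite[Lemma 3.7]{CZ95},
$E_x[\exp(4A_{t_0}^\nu)]\le2$ for all $x$.
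The Cauchy-Schwarz inequality yields $E_x[F_s^2]\le C$ for $s\le t_0$.
It follows that $E_x[F_s^2]\le C^{1+s/t_0}$ for all $s$, and that
\begin{equation}\label{eq:smooth}
\|\tilde p_{t_0}f\|_\infty\le C\sup_xE_x[f(B_{t_0})^2]^{1/2}\le Ct_0^{-d/4}\|f\|_2 .
\end{equation}
For $s\ge t_0$ we split according to whether $|B_s-x|<r$, and get
$$\tilde p_s1(x)\le Ct_0^{-d/4}r^{d/2}e^{\alpha s}+C^{s/t_0}e^{-r^2/(8s)}.$$
Taking $r=C's/\sqrt{t_0}$ with $C'$ large, we find
$$\tilde p_s1\le Ct_0^{-d/2}(1+s)^{d/2}e^{\alpha s}\qquad(s\ge0).$$
Also $\tilde p_s1\ge c$ for $s\le t_0$, by Jensen's inequality.

Let $\alpha'=\alpha+1/(1+t)$ and $g=\int_0^\infty e^{-\alpha's}\tilde p_s1\dd s$. The last two bounds give
$$ct_0\le g\le Ct_0^{-d/2}(1+t)^{1+d/2}.$$
By the strong Markov property, $E_x[F_\tau e^{-\alpha'\tau}g(B_\tau)]\le g(x)$.
As $(\alpha'-\alpha)\tau\le1$, this proves \eqref{eq:weight}.
The bound on $h$ follows from $h\le p_{t_0}^\nu h$ and \eqref{eq:smooth}
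with $\varphi=0$ and $\alpha=0$; note that \eqref{eq:smooth} does not use \eqref{eq:form}.
\end{proof}

The second lemma says that one cube sends out a front of speed $\sqrt{a/2}$
for each $a$ up to its eigenvalue.

\begin{lem}\label{lem:hop}
Under Assumption {\rm\ref{assum}}, there exist $C$ and $q$ with the following property.
Let $z\in\Z^d$, $2\le a\le\Lambda_z$, $y\in\R^d$ and $t\ge(|y-z|+3)/\sqrt{2a}$. Put
$$K=e^{C\sqrt a}\big((1+|z|)(1+t)\big)^q,\qquad m=K^{-1}\exp\big(at-\sqrt{2a}\,|y-z|\big).$$
If $m\ge1$, then for all $x\in B(z,1)$,
$$\bP_x\big(Z_s(B(y,1/2))\ge m\text{ for all }s\in[t,t+1]\big)\ge1/K .$$
\end{lem}

\begin{proof}
Below, $K_1,K_2,\dots$ have the same form as $K$, with other values of $C$ and $q$.
The function $\beta\mapsto\lambda(\beta\one_{Q_z}\mu)$ is continuous.
So there is $\beta\in(0,1]$ such that $\nu=\beta\one_{Q_z}\mu$ satisfies $\lambda(\nu)=-a$.
By Assumption \ref{assum} and \eqref{eq:mass},
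$$\|\nu\|\le C(1+|z|)^p(1+\nu(Q_z))\le C(1+|z|)^pa .$$
Lemma \ref{lem:weight} with $\varphi=0$ and $\alpha=a$ gives
$\|h\|_\infty\le K_1$ and $p_s^\nu1\le K_1e^{as}$ for $s\le t$.

Let $G=B(z,\sqrt d+1)$. Take a $1$-Lipschitz function $\chi$ which vanishes on $Q_z$
and equals one outside $G$. Testing the eigenvalue equation with $\chi^2h$, we get
$$a\|\chi h\|_2^2+\frac12\|\nabla(\chi h)\|_2^2=\frac12\big\||\nabla\chi|h\big\|_2^2\le\frac12 .$$
Hence $\int_Gh^2\dd x\ge1/2$ and $\int_Gh\dd x\ge1/(2K_1)$. By the spectral theorem,
$$\int_Gp_s^\nu\one_G\dd x\ge e^{as}\Big(\int_Gh\dd x\Big)^2\ge\frac{e^{as}}{4K_1^2}.$$
On the other hand, for $s\le t$ and any starting point $w$, integration by parts gives
$$E_w\Big[\int_0^se^{A_v^\nu-2av}\dd A_v^\nu\Big]
\le e^{-2as}p_s^\nu1(w)+2a\int_0^se^{-2av}p_v^\nu1(w)\dd v\le3K_1 .$$
So by \eqref{eq:second}, the process with rate $\nu$ satisfies $\bE_w[Z_s^2]\le7K_1^3e^{2as}$.
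We apply the Paley-Zygmund inequality to this subsystem, started at a uniform point of $G$.
For the original process it yields
\begin{equation}\label{eq:pz}
\int_G\bP_w\big(Z_s(G)\ge e^{as}/K_2\big)\dd w\ge1/K_2\qquad(s\le t).
\end{equation}

Write $t=t_1+t_2+t_3$ with $t_1=a^{-1/2}$ and $t_3=(|y-z|+1)/\sqrt{2a}$; then $t_2\ge0$.
At time $t_1$, the position of a line of descent from $x$ has density at least $e^{-C\sqrt a}$ on $G$.
By \eqref{eq:pz}, with probability at least $1/K_3$ there are at least $e^{at_2}/K_2$
particles in $G$ at time $t_1+t_2$. Follow a line of descent from each of them.
Independently, each line is in $B(y,1/4)$ at time $t$, and stays in $B(y,1/2)$ until time $t+1$,
with probability at least
$$ct_3^{-d/2}\exp\Big(-\frac{(|y-z|+C)^2}{2t_3}\Big)\ge\frac1{K_4}\exp\big(-\sqrt{a/2}\,|y-z|\big).$$
Since $at_2\ge at-\sqrt{a/2}\,|y-z|-2\sqrt a$, the conditional mean of the number of such lines is
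at least $K_5^{-1}\exp(at-\sqrt{2a}\,|y-z|)$.
Choose $K\ge(2K_5)\vee(8K_3)$. Then this mean is at least $2m\ge2$.
A sum of independent Bernoulli variables with mean at least one reaches half of its mean with
probability at least $1/8$. This proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm:explosion} and \ref{thm:main}}\label{sect:proof}
\subsection{Chains and energy levels}

\begin{lem}\label{lem:chain}
For all $y,y'\in\R^d$ and $t\ge0$,
\begin{equation}\label{eq:chain}
I(|y|)\le T(y)\le6I(|y|)+\sqrt2,\qquad \Phi(t,y')\le\Phi(t+\sqrt2|y-y'|,y).
\end{equation}
If $I(\infty)=\infty$, then $\Phi(t,y)\ge0$ if and only if $T(y)\le t$,
and in this case the supremum defining $\Phi(t,y)$ is attained.
\end{lem}

\begin{proof}
A step from $z_j$ to $z_{j+1}$ takes time at least $I(|z_{j+1}|)-I(|z_j|)$.
This gives the first inequality. For the second, which is trivial if $|y|<1$,
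let $2^m\le|y|<2^{m+1}$. For $0\le j\le m$, let $w_j$ attain $\Lambda^*(2^j)$.
In the chain $(0,w_0,\dots,w_m,y)$, the first step takes time at most $\sqrt2$.
The step from $w_j$ has length at most $3\cdot2^j$,
and so takes time at most $6(I(2^j)-I(2^{j-1}))$.
The inequality for $\Phi$ holds because $\Lambda_z\ge1$.

If $I(\infty)=\infty$, the chains with $T(\pi)\le t+1$ use only finitely many lattice sites.
Deleting each $z_j$ at which $\Lambda_{z_j}$ is not a strict record preserves $\Lambda(\pi)$
and does not increase $T(\pi)$. This leaves finitely many chains, and the last assertion follows.
\end{proof}

In the next two subsections we suppose that Assumption \ref{assum} holds and $\lambda(\mu)=-\infty$.
We fix $x\in\R^d$ and $\ve\in(0,1/10)$; constants may depend on $\mu$, $x$ and $\ve$.

\begin{lem}\label{lem:metric}
If $\mu$ is sparse, then there exist $\theta>0$ and a pseudo-metric $\rho(w,y)\le|w-y|$ on $\R^d$
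such that $\rho(w,\cdot)$ is constant on each cube $Q_z$ with $\Lambda_z>\theta$, and
\begin{equation}\label{eq:metric}
|w-y|\le(1+\ve^2)\rho(w,y)+\ve^2(1+|w|)\qquad(w,y\in\R^d).
\end{equation}
\end{lem}

The proof is in Appendix \ref{app:metric}.
If $\mu$ is not sparse, we put $\theta=0$ and $\rho(w,y)=|w-y|$, so that \eqref{eq:metric} still holds.

We define the energy levels and the corresponding inverse speeds by
$$a_k=(1+\ve)^ka_0,\qquad s_k=\sqrt{2/a_k}\qquad(k\ge0).$$
Here $a_0$ is so large that $\ve a_0\ge\theta+C_0$ and $\sum_ka_k^{-1/4}\le\ve$.
Fix a site $z_*$ with $\Lambda_{z_*}\ge a_0$.
We consider the process up to a large integer time $n$, and allow at level $k$ an error in time of
$$\delta_k=na_k^{-1/4}.$$
These errors add up to at most $\ve n$. At the same time, the factor
$e^{a_k\delta_k}=\exp(na_k^{3/4})$ dominates all the losses in Section \ref{sect:growth}, uniformly in $k$.

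\subsection{Upper bound}

\begin{lem}\label{lem:upper}
Let $I(\infty)=\infty$. Then $\bP_x$-a.s.\ there is no explosion, and for all sufficiently large $t$,
$$Z_t(B(y,1))\le e^{\Phi((\kappa+23\ve)t,\,y)}\qquad(y\in\R^d).$$
\end{lem}

\begin{proof}
{\it Step 1: a process along one path.}
Let $F_k=\bigcup\{\overline{Q_z}\mid\Lambda_z>a_k\}$.
These closed sets decrease in $k$, and each compact set meets only finitely many of them.
For a Brownian path from $x$, let $\tau_k=\inf\{t\ge0\mid B_t\in F_k\}$ and $\tau_{-1}=0$.
Then $\tau_k\uparrow\infty$. Put $x_j=B_{\tau_{j-1}}$. For $t\in[\tau_{k-1},\tau_k]$, define
$$Y_k(t)=(\kappa+\ve)t+\sum_{j=0}^k\delta_j-\sum_{j=0}^{k-1}s_j\rho(x_j,x_{j+1})-s_k\rho(x_k,B_t).$$
With the convention $Y_{-1}=0$, this means that
\begin{equation}\label{eq:recursion}
Y_k(t)=Y_{k-1}(\tau_{k-1})+\delta_k+(\kappa+\ve)(t-\tau_{k-1})-s_k\rho(x_k,B_t).
\end{equation}
For $\tau_{k-1}\le t<\tau_k$, let $k(t)=k$ and $Y(t)=Y_k(t)$.
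The process $Y$ is right continuous, starts from a positive value, and jumps only upwards.
Let
$$\vartheta=\inf\{t\mid Y(t)\le0\},\qquad\tau=\vartheta\wedge n .$$
Then $Y(\vartheta)=0$ if $\vartheta<\infty$. Moreover, $Y_k(t)\ge0$ whenever
$\tau_{k-1}\le t\le\tau_k\wedge\tau$. For such $t$, the triangle inequality gives
$s_k\rho(x,B_t)\le(\kappa+2\ve)n$. So by \eqref{eq:metric},
\begin{equation}\label{eq:confine}
|B_t|<C_1n\sqrt{a_k}.
\end{equation}

{\it Step 2: comparison with $\Phi$.} We claim that for large $n$ and all $t\le\tau$,
\begin{equation}\label{eq:compare}
T(B_t)\le4n,\qquad a_{k(t)}Y(t)\le\Phi((\kappa+22\ve)n,B_t).
\end{equation}
Let $k=k(t)$. In this step only, write $x_{k+1}=B_t$. Put
$$S=\sum_{j=0}^ks_j|x_{j+1}-x_j|,\qquad S_\rho=\sum_{j=0}^ks_j\rho(x_j,x_{j+1}).$$
Since $\sum_{j>i}s_j\le3s_i/\ve$ and $|x_j|\le|x|+\sum_{i<j}|x_{i+1}-x_i|$, we have
$\sum_{j=0}^ks_j(1+|x_j|)\le C+3S/\ve$. Thus \eqref{eq:metric} implies
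$$(1-3\ve)S\le(1+\ve^2)S_\rho+C.$$
For $1\le j\le k$ we have $x_j\in F_{j-1}$. So there is $z_j\in\Z^d$ with
$|z_j-x_j|\le\sqrt d$ and $\Lambda_{z_j}>a_{j-1}$.
The chain $\pi=(0,z_*,z_1,\dots,z_k,B_t)$ satisfies
$$\Lambda(\pi)\ge a_k/(1+\ve),\qquad T(\pi)\le\sqrt{1+\ve}\,S+C,$$
because $\sum_js_j<\infty$. Hence $S_\rho\ge(1-4\ve)T(\pi)-C$, and
$$0\le Y(t)\le(\kappa+2\ve)n-(1-4\ve)T(\pi)+C .$$
For large $n$ this gives $T(\pi)\le4n$, and then $Y(t)\le(\kappa+19\ve)n-T(\pi)$.
As $0\le Y(t)\le3n$,
$$a_kY(t)\le\Lambda(\pi)(Y(t)+3\ve n)\le\Lambda(\pi)\big((\kappa+22\ve)n-T(\pi)\big).$$
This proves \eqref{eq:compare}.

{\it Step 3: the weighted expectation.} We show that for large $n$,
\begin{equation}\label{eq:key}
E_x\big[\exp\big(A_\tau^\mu-a_{k(\tau)}Y(\tau)\big)\big]\le e^{-2n}.
\end{equation}
The left hand side is at most $\sum_{k\ge0}m_k$, where
$$m_k=E_x\big[\exp\big(A_{\tau\wedge\tau_k}^\mu-a_kY_k(\tau\wedge\tau_k)\big);\ \tau_{k-1}\le\tau\big].$$
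Let $D_k=B(0,C_1n\sqrt{a_k})\setminus F_k$ and $\nu_k=\one_{D_k}\mu$.
By \eqref{eq:confine}, $A^\mu$ and $A^{\nu_k}$ have the same increments on
$[\tau_{k-1},\tau\wedge\tau_k]$. Every cube $Q_z$ which meets $D_k$ has $\Lambda_z\le a_k$.
Hence $U_{D_k}\le a_k$, and $\|\nu_k\|\le C(na_k)^q$ by Assumption \ref{assum} and \eqref{eq:mass}.

For $w\in\R^d$, let $\varphi=\sqrt{2a_k}\,\rho(w,\cdot)$. Then
\begin{equation}\label{eq:hj}
\frac12|\nabla\varphi|^2+U_{D_k}+C_0\le(\kappa+\ve)a_k\quad\text{a.e.}
\end{equation}
For $\kappa=2$ this holds because each of the first two terms is at most $a_k$.
Let $\kappa=1$. On the union of the cubes with $\Lambda_z>\theta$, we have $\nabla\varphi=0$ a.e.
Outside this union, $U_{D_k}\le\theta$. So \eqref{eq:hj} holds in this case too.

By \eqref{eq:ims} and \eqref{eq:hj}, Lemma \ref{lem:weight} applies to $\nu_k$ and $\varphi$
with $\alpha=(\kappa+\ve)a_k$, for every $w$. We use it with $w=x_k$ after conditioning at time $\tau_{k-1}$.
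Since $a_ks_k=\sqrt{2a_k}$, \eqref{eq:recursion} yields
$$m_k\le C(na_k)^qe^{-a_k\delta_k}
E_x\big[\exp\big(A_{\tau_{k-1}}^\mu-a_kY_{k-1}(\tau_{k-1})\big);\ \tau_{k-1}\le\tau\big].$$
For $k=0$ the last expectation is one. For $k\ge1$, we have $Y_{k-1}(\tau_{k-1})\ge0$ on
$\{\tau_{k-1}\le\tau\}$. We may therefore replace $a_k$ by $a_{k-1}$ inside the expectation,
which is then at most $m_{k-1}$.
If $n$ is large, then $C(na_k)^qe^{-a_k\delta_k}\le\exp(-na_k^{3/4}/2)$ for all $k$.
By induction $m_k\le\exp(-na_k^{3/4}/2)$. As $a_0\ge\ve^{-4}$, summation gives \eqref{eq:key}.

{\it Step 4: the particle system.}
Evaluate $Y$, $k(\cdot)$ and $\tau$ along the ancestral path of each individual.
By \eqref{eq:many}, \eqref{eq:key} and Markov's inequality, the event
$$\Omega_n=\Big\{\sum_{v\in{\mathcal L}(\tau)}\exp\big(-a_{k(\tau)}Y(\tau)\big)\le e^{-n}\Big\}$$
has probability at least $1-e^{-n}$.
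An individual with $\vartheta\le n$ would contribute one to this sum.
So on $\Omega_n$ no ancestral path has $\vartheta\le n$, and ${\mathcal L}(\tau)$ is the population at time $n$.
By \eqref{eq:compare}, all particles then stay in $\{T\le4n\}$ up to time $n$.
This set is bounded by \eqref{eq:chain}. Until it is left, the process coincides with one whose rate
has compact support. Letting $n\to\infty$, we see that there is no explosion.

Put $r=\sqrt d+1$ and $t_n=(\kappa+22\ve)n+\sqrt2(r+1)$.
On $\Omega_n$, by \eqref{eq:compare} and \eqref{eq:chain},
\begin{equation}\label{eq:time-n}
Z_n\big(\overline{B(w,r+1)}\big)\le e^{-n}e^{\Phi(t_n,w)}\qquad(w\in\Z^d).
\end{equation}
Let $\zeta$ be the first time $t\ge n-1$ at which $Z_t(\overline{B(w,r)})\ge e^{\Phi(t_n,w)}$
for some $w\in\Z^d$. Suppose that $\zeta\le n$, and follow a line of descent from each particle in
this ball. Each line moves less than distance one by time $n$ with probability at least $c$.
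So with conditional probability at least $c/2$, a fraction at least $c/2$ of them do so.
For large $n$ this contradicts \eqref{eq:time-n}. Thus $\bP_x(\zeta\le n)\le2e^{-n}/c$.

By the Borel-Cantelli lemma, a.s.\ $\zeta>n$ for all large $n$.
Given $t\in[n-1,n]$ and $y\in\R^d$, choose $w\in\Z^d$ with $|w-y|\le\sqrt d$. Then
$$Z_t(B(y,1))\le e^{\Phi(t_n,w)}\le e^{\Phi(t_n+\sqrt{2d},\,y)},$$
and $t_n+\sqrt{2d}\le(\kappa+23\ve)t$ for large $n$.
\end{proof}

\subsection{Lower bound}

The next lemma holds whether or not $I(\infty)$ is finite.

\begin{lem}\label{lem:lower}
The following holds $\bP_x$-a.s.\ on $\cS$ for all sufficiently large $n$.
For every $t\in[n,n+1]$, every $y\in\R^d$ and every chain $\pi$ to $y$ with $T(\pi)\le(1-5\ve)n$,
$$Z_t(B(y,1))\ge\exp\big\{\Lambda(\pi)\big((1-5\ve)n-T(\pi)\big)\big\}.$$
\end{lem}

\begin{proof}
Let ${\mathcal C}_k=\{z\in\Z^d\mid\Lambda_z\ge a_k\}$ and $N_k=\exp(na_k^{3/4}/4)$.
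We define deterministic times $t_k(z)$ for $z\in{\mathcal C}_k$.
Put $t_0(z_*)=\ve n$ and $t_0(z)=\infty$ for $z\ne z_*$, and then
$$t_{k+1}(w)=\min_{z\in{\mathcal C}_k}\{t_k(z)+s_k|w-z|\}+\delta_k\qquad(w\in{\mathcal C}_{k+1}).$$
By induction $s_k|z-z_*|\le t_k(z)$. In particular, the minimum is attained.

A {\it move of level $k$} is a triple $(z,w,t')$ with $z\in{\mathcal C}_k$, $t'\le n$ and
$$u:=t'-t_k(z)-s_k|w-z|-\delta_k\ge0,$$
which is of one of two types. Either $w\in{\mathcal C}_{k+1}$ and $t'=t_{k+1}(w)$,
or $w\in(2d)^{-1}\Z^d$ and $t'=n$. In both cases $|z|+|w|\le Cn\sqrt{a_k}$.
So there are at most $C(n\sqrt{a_k})^{2d}$ moves of level $k$.
We say that the move {\it fails} if $B(z,1)$ contains at least $N_k$ particles at time $t_k(z)$,
but $B(w,1/2)$ contains fewer than $N_{k+1}e^{a_ku}$ particles at some time in $[t',t'+1]$.

We apply Lemma \ref{lem:hop} with $a=a_k$, target $w$ and duration $t'-t_k(z)$.
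For large $n$, uniformly over all moves of all levels, the condition on the duration holds
and $K\le\exp(na_k^{3/4}/8)$. Then
$$m=K^{-1}\exp(a_k\delta_k+a_ku)\ge N_{k+1}e^{a_ku}.$$
The particles in $B(z,1)$ evolve independently, and it suffices that one of them succeeds.
So the move fails with probability at most $\exp(-N_k/K)\le\exp(-\sqrt{N_k})$.
Since
$$\sum_n\sum_k(n\sqrt{a_k})^{2d}\exp\big(-e^{na_k^{3/4}/8}\big)<\infty,$$
almost surely no move fails when $n$ is large.

By Lemma \ref{lem:survival} and the inequality $\ve a_0\ge a_0^{3/4}$, a.s.\ on $\cS$ we have
$Z_{\ve n}(B(z_*,1))\ge N_0$ for large $n$. Induction on $k$, using moves of the first type, shows that
$Z_{t_k(z)}(B(z,1))\ge N_k$ whenever $t_k(z)\le n$.

Now let $\pi$ be as in the statement. Let $k$ be the largest index with $a_k\le\Lambda(\pi)\vee a_0$.
For $1\le j\le k$, let $w_j$ be the first lattice vertex of $\pi$ in ${\mathcal C}_j$,
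and put $w_0=0$ and $w_{k+1}=y$.
Each step of $\pi$ between $w_j$ and $w_{j+1}$ starts from a site with $\Lambda_z<a_{j+1}$. Therefore
$$\sum_{j=0}^ks_j|w_{j+1}-w_j|\le\sqrt{1+\ve}\,T(\pi).$$
Replace $w_0$ by $z_*$, and replace $y$ by a point $y'\in(2d)^{-1}\Z^d$ with $|y-y'|\le1/4$.
This changes the sum by at most a constant. By the definition of $t_k$, for large $n$,
$$u:=n-t_k(w_k)-s_k|y'-w_k|-\delta_k\ge n-2\ve n-\sqrt{1+\ve}\,T(\pi)-C\ge(1-4\ve)n-T(\pi).$$
So $(w_k,y',n)$ is a move of level $k$, and $Z_t(B(y,1))\ge e^{a_ku}$ for $t\in[n,n+1]$.
Finally, $a_k\ge\Lambda(\pi)/(1+\ve)$ and $0\le u\le n$, so that $a_ku\ge\Lambda(\pi)(u-\ve n)$.
\end{proof}

\subsection{Completion of the proofs}\label{subsect:complete}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
The upper bound is Lemma \ref{lem:upper}, since $\ve$ is arbitrary.
The lower bound in \eqref{eq:main} is trivial when $\Phi((1-\ve)t,y)<0$.
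Otherwise this supremum is attained by Lemma \ref{lem:chain},
and we apply Lemma \ref{lem:lower} with $\ve/10$ in place of $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:explosion}} and Remark {\rm\ref{rem:sharp} (ii)}]
If $I(\infty)<\infty$, then $\lambda(\mu)=-\infty$, and $T$ is bounded by \eqref{eq:chain}.
By Lemma \ref{lem:lower}, a.s.\ on $\cS$ every unit ball is occupied at time $n$ for large $n$.
So the process explodes on $\cS$, which has positive probability by Lemma \ref{lem:survival}.
If $I(\infty)=\infty$ and $\lambda(\mu)=-\infty$, then Lemma \ref{lem:upper} excludes explosion.

It remains to treat the case $\lambda:=\lambda(\mu)>-\infty$. Let $v>\sqrt{-2\lambda}$.
Then \eqref{eq:form} holds for $\nu=\one_{B(0,vn)}\mu$, $\varphi(y)=v|y|$ and $\alpha=v^2/2-\lambda<v^2$.
Also $\|\nu\|\le Cn^q$ by Assumption \ref{assum} and \eqref{eq:mass}.
Apply \eqref{eq:many} and Lemma \ref{lem:weight} to the minimum of $n$ and the exit time from $B(0,vn)$.
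We find that the probability that some particle leaves this ball by time $n$ is at most
$Cn^qe^{(\alpha-v^2)n}$. This is summable. Hence there is no explosion and $\limsup_tL_t/t\le v$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:main}}]
By Theorem \ref{thm:main} and Lemma \ref{lem:chain}, for large $t$ the ball $B(y,1)$ is occupied if
$T(y)\le(1-\ve)t$, and empty if $T(y)>(\kappa+\ve)t$.
Both $T(y)$ and $H(y)$ tend to infinity with $|y|$. So (i) and (ii) follow from \eqref{eq:chain}.

For (iii), write $J=I$. By Karamata's theorem \cite[Section 1.5]{BGT87}, as $R\to\infty$,
\begin{equation}\label{eq:regular}
J(R)\sim\frac R{\sqrt{\ell(R)/2}},\qquad
\frac{\Lambda^*(\eta R)}{\ell(R)}\to1,\qquad \frac{I(\eta R)}{J(R)}\to\eta\qquad(\eta>0).
\end{equation}
Let $R=r(t)$, so that $J(R)=t$. Since $I(3R)\sim3t$, every chain $\pi$ to $y$ with $T(\pi)\le2t$
lies in $B(0,3R)$. It therefore satisfies
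$$\Lambda(\pi)\le(1+o(1))\ell(R),\qquad T(\pi)\ge(1-o(1))\,t|y|/R .$$
Conversely, let $\eta>0$ be small and let $z$ attain $\Lambda^*(\eta R)$.
Go to $z$ along an optimal chain, and then directly to $y$.
By \eqref{eq:chain}, this chain $\pi$ has $\Lambda(\pi)\ge\Lambda^*(\eta R)$ and
\begin{equation}\label{eq:via}
T(\pi)\le6I(\eta R)+\sqrt2+\frac{|y|+\eta R}{\sqrt{\Lambda^*(\eta R)/2}} .
\end{equation}
For $|y|\le R$ the right hand side is $(|y|/R+7\eta+o(1))t$.
We insert these bounds in \eqref{eq:main} with $\kappa=1$, and let $\eta$ and $\ve$ tend to zero.
This gives \eqref{eq:shape}. It also shows that $T(Ry)/J(R)\to|y|$ for $|y|\le1$,
and hence for all $y$, because $J$ is regularly varying with index one.
\end{proof}

\section{Proof of Theorem \ref{thm:random}}\label{sect:random}

\subsection{Proof of (i)}

Assumption \ref{assum} is void for $d=1$. For $d\ge2$ it follows from (c) and the Borel-Cantelli lemma.
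By (a) and ergodicity, which is implied by (b), $\sup_z\Lambda_z=\infty$ a.s.

There are at most $C^m$ connected sets $\Gamma\ni0$ with $m$ sites.
By (b), any set of $j$ sites contains at least $cj$ sites for which the $\Lambda_z$ are independent.
Hence for $\eta>0$,
$$\PP\Big(\sup_\Gamma\frac{\#\{z\in\Gamma\mid\Lambda_z>\theta\}}{\#\Gamma}>\eta\Big)
\le\sum_{m\ge1}(2C)^m\,\PP(\Lambda_0>\theta)^{c\eta m},$$
which tends to zero as $\theta\to\infty$. The supremum is monotone in $\theta$, so $\mu$ is sparse a.s.
For $d=1$ the sets $\Gamma$ are intervals. In this case the maximal ergodic inequality bounds the same
probability by $C\PP(\Lambda_0>\theta)/\eta$, without using (b).

Let $f(z)=\inf_{w\in Q_z}\bP_w(\cS)$.
By Lemma \ref{lem:survival}, $f$ is a positive stationary field on $\Z^d$.
Let $X_n\in\Z^d$ be the integer part of the position at time $n$ of a fixed line of descent.
This line is independent of $\mu$, so $f(X_n)$ has the law of $f(0)$.
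The conditional probability of $\cS$, given $\mu$ and the process up to time $n$, is at least $f(X_n)$.
By L\'evy's zero-one law, $f(X_n)\to0$ a.s.\ outside $\cS$.
So the probability of $\cS^c$ is at most $\PP(f(0)<\eta)$ for every $\eta>0$, and hence is zero.
The dichotomy in (i) now follows from Theorems \ref{thm:explosion} and \ref{thm:main}. \qed

\subsection{Proof of (ii)}

For $r\ge1$ we have $\PP(\Lambda_0>\ell(r))\le r^{-d}\le\PP(\Lambda_0\ge\ell(r))$,
and for $r\le1$ we have $\ell(r)=1$. A union bound and (b) give, for $r\ge1$ and $u>0$,
\begin{equation}\label{eq:max}
\PP\big(\Lambda^*(r)>\ell(ur)\big)\le Cu^{-d},\qquad
\PP\big(\Lambda^*(r)<\ell(ur)\big)\le\exp(-cu^{-d}).
\end{equation}
The second inequality yields
$$\EE\big[\Lambda^*(r)^{-1/2}\big]\le\ell(r)^{-1/2}+\sum_{j\ge0}e^{-c2^{jd}}\ell(2^{-j-1}r)^{-1/2}.$$
Integrating in $r$, we get
\begin{equation}\label{eq:mean}
\EE[I(R)]\le CJ(R).
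\end{equation}
Next, for $M\ge1$ and $R\ge M$,
$$I(R)\ge\int_1^R\frac{\one_{\{\Lambda^*(r)\le\ell(Mr)\}}}{\sqrt{\ell(Mr)/2}}\dd r .$$
Without the indicator, the integral equals $(J(MR)-J(M))/M$.
By \eqref{eq:max} and Markov's inequality, the indicator removes more than half of it
with probability at most $CM^{-d}$. Therefore
\begin{equation}\label{eq:low}
\PP\Big(I(R)<\frac{J(R)-J(M)}{2M}\Big)\le CM^{-d}.
\end{equation}

If $J(\infty)<\infty$, then $I(\infty)<\infty$ a.s.\ by \eqref{eq:mean}.
If $J(\infty)=\infty$, then $I(\infty)=\infty$ a.s.\ by \eqref{eq:low},
and the two estimates show that $I(R)/J(R)$ is tight in $(0,\infty)$ as $R\to\infty$.
The assertions on explosion follow from (i) and Theorem \ref{thm:explosion}.
In the second case, Corollary \ref{cor:main} gives $t/7\le I(L_t)\le3t$ for large $t$.
If $J(L_t)>Mt$, then $I(R)\le3J(R)/M$ at the deterministic radius $R=J^{-1}(Mt)$.
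If $J(L_t)<t/M$, then $I(R)\ge MJ(R)/7$ at $R=J^{-1}(t/M)$.
For large $t$, both events have small probability when $M$ is large. \qed

\subsection{Proofs of (iii) and (iv)}

Suppose that $\ell$ is slowly varying. We check that \eqref{eq:regular} holds in probability.
The first relation is Karamata's theorem, and the second follows from \eqref{eq:max}.
For $0<\eta'<\eta$, the second relation and the monotonicity of $\Lambda^*$ give
$(I(\eta R)-I(\eta'R))/J(R)\to\eta-\eta'$ in probability.
By \eqref{eq:mean}, $\limsup_R\EE[I(\eta'R)]/J(R)\le C\eta'$.
Letting $\eta'\to0$ proves the third relation.
The proof of Corollary \ref{cor:main} (iii) used only \eqref{eq:regular} and \eqref{eq:main}.
So it gives \eqref{eq:shape} and $T(Ry)/J(R)\to|y|$ in probability.
By Corollary \ref{cor:main} (ii), $T$ may be replaced by $H$.

Conversely, suppose that $b$ and $N$ exist. Fix a unit vector $e$, and normalize so that $N(e)=1$.
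Then $b(R)\to\infty$, and $T(\eta Re)/b(R)\to\eta$ in probability for each $\eta>0$.
By \eqref{eq:max}, there is $M$ such that $\Lambda^*(R)\le\ell(MR)$ with probability at least $1/2$
for all $R\ge1$. On this event $T(Re)\ge I(R)\ge R\sqrt{2/\ell(MR)}$. Hence
\begin{equation}\label{eq:b-low}
b(R)\ge(1-o(1))R\sqrt{2/\ell(MR)} .
\end{equation}
For fixed $\eta\in(0,1/6)$, the probability that $\Lambda^*(\eta R)\ge\ell(2MR)$ stays bounded away from
zero, again by \eqref{eq:max}. On this event, \eqref{eq:via} and \eqref{eq:chain} give
$$T(Re)\le6T(\eta Re)+\sqrt2+(1+\eta)R\sqrt{2/\ell(2MR)} .$$
Hence
\begin{equation}\label{eq:b-up}
(1-6\eta-o(1))\,b(R)\le(1+\eta)R\sqrt{2/\ell(2MR)} .
\end{equation}
Comparing \eqref{eq:b-low} with \eqref{eq:b-up} and letting $\eta\to0$, we obtain
$\limsup_R\ell(2R)/\ell(R)\le1$. Since $\ell$ is nondecreasing, it is slowly varying.
This proves (iii).

Under the hypothesis of (iv), $s\mapsto\ell(e^s)$ is regularly varying,
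being a generalized inverse of a regularly varying function with positive index \cite[Section 1.5]{BGT87}.
In particular $\ell$ is slowly varying.
Apply \eqref{eq:max} with $r=2^j$ and $u=r^{\pm\eta}$.
By the Borel-Cantelli lemma, a.s.\ $\ell(r^{1-\eta})\le\Lambda^*(r)\le\ell(r^{1+\eta})$ for all large $r=2^j$.
Letting $\eta\to0$ and using monotonicity, we get $\Lambda^*(r)\sim\ell(r)$ a.s.
So \eqref{eq:regular} and \eqref{eq:shape} hold a.s.
Finally, $\log r(t)\sim\log t$, so that $\ell(r(t))\sim\ell(t)$ and $r(t)\sim t\sqrt{\ell(t)/2}$. \qed

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{lem:survival}}\label{app:survival}

Let ${\mathcal A}$ be the event on the right hand side in the lemma.
By \eqref{eq:slln} for the subsystem with rate $\one_D\mu$, we have $\bP_w({\mathcal A})>0$ for all $w$.
If ${\mathcal A}$ occurs for the descendants of one particle, then it occurs for the whole process.
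Following a line of descent up to time one, we get
$$\bP_x({\mathcal A})\ge\int p_1(x,w)\bP_w({\mathcal A})\dd w,$$
which is locally bounded away from zero.
So for each ball $G$ there is $c>0$ such that the conditional probability of ${\mathcal A}$,
given the process up to time $n$, is at least $c$ on $\{Z_n(G)\ge1\}$.
By L\'evy's zero-one law, ${\mathcal A}$ occurs a.s.\ if $G$ is occupied at infinitely many integer times.
The converse inclusion is obvious.
For $d\le2$, a line of descent is in $B(0,1)$ at infinitely many integer times, by recurrence. \qed

\subsection{Proof of Lemma \ref{lem:metric}}\label{app:metric}

Let $\eta>0$ be small, and choose $\theta$ so that the supremum in the definition of sparseness
is at most $\eta$. Define
$$\rho(w,y)=\inf\sum_{i=0}^M{\rm dist}(G_i,G_{i+1}).$$
Here $M\ge0$, $G_0=\{w\}$, $G_{M+1}=\{y\}$, and $G_1,\dots,G_M$ are cubes $\overline{Q_z}$
with $\Lambda_z>\theta$. This is a pseudo-metric, bounded by the Euclidean distance,
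and it vanishes between two points of one such cube.
By removing loops we may assume that the cubes are distinct.

Let $l$ be the value of one of these sums. There is a polygonal path from $w$ to $y$
which meets $G_1,\dots,G_M$ and has length at most $l+2\sqrt dM$.
Add to it the segment from $0$ to $w$. Let $\Gamma$ be the set of $z$ such that $\overline{Q_z}$
meets the resulting path. Then $\Gamma$ is connected, contains $0$,
and has at most $C(1+|w|+l+M)$ elements. Hence $M\le C\eta(1+|w|+l+M)$.
For small $\eta$ this gives
$$|w-y|\le l+2\sqrt dM\le l+\ve^2(1+|w|+l).$$
Taking the infimum over $l$ proves \eqref{eq:metric}. \qed

\subsection{The role of Assumption \ref{assum}}\label{app:counter}

Let $d\ge2$, $x=0$ and $x_k=(3k,0,\dots,0)$.
We choose $r_k\in(0,1)$ and $v_k>0$ by induction, and put
$\mu_k=\sum_{j\le k}v_j\one_{B(x_j,r_j)}\dd x$, with $\mu_0=0$.
The process with rate $\mu_{k-1}$ does not explode, and points are polar.
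So we can take $r_k$ so small that this process hits $\overline{B(x_k,r_k)}$ by time $k$
with probability at most $2^{-k}$.
We then take $v_k$ so large that $\lambda(\mu_k)\le-k^3$.

The limit $\mu$ has a locally bounded density and satisfies \eqref{eq:test}.
Until a ball with index $j\ge k$ is hit, the process with rate $\mu$ coincides with the process with rate
$\mu_{k-1}$, which is a subsystem of the process with rate $\mu_{j-1}$.
So such a ball is hit by time $k$ with probability at most $\sum_{j\ge k}2^{-j}$.
Letting $k\to\infty$, we see that there is no explosion.

\subsection{Tails in Example \ref{exam:poisson}}\label{app:tails}

For the first rate, $\Lambda_0\le1\vee wX$, where $X$ is the number of Poisson points in a fixed ball.
Conversely, for each $\eta>0$ there is a small ball such that $m$ points in it force
$\Lambda_0\ge(w-\eta)m-C_\eta$. The Poisson tail gives
$$-\log\PP(\Lambda_0>u)\sim\frac uw\log u,\qquad \ell(r)\sim\frac{dw\log r}{\log\log r}.$$

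For the second rate, the inequality $\|u\|_\infty^2\le\|u\|_2\|u'\|_2$ shows that
$-\lambda(\nu)\le\nu(\R)^2/2$ for every finite measure $\nu$ on $\R$.
Let $\eta\in(0,1)$, and use the IMS formula with intervals of length of order $v^{\eta-1}$.
Its error is $O(v^{2-2\eta})$. So if $\Lambda_0>v^2/2$, then one of $O(v)$ such intervals contains at least
$(1-o(1))v/\beta$ points. This has probability at most
$\exp(-(2-\eta-o(1))(v/\beta)\log v)$.
Conversely, $m$ points in $[0,m^{-1-\eta}]$ force $\Lambda_0\ge(1-o(1))(\beta m)^2/2$,
as is seen from the test function $e^{-\beta m|x|}$.
This event has probability $\exp(-(2+\eta+o(1))m\log m)$. Hence
$$-\log\PP\Big(\Lambda_0>\frac{v^2}2\Big)\sim\frac{2v}\beta\log v,\qquad
\sqrt{2\ell(r)}\sim\frac{\beta\log r}{2\log\log r}.$$

\end{document}
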